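# Identification of Asymmetric Auctions Using Anonymous Order Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bid records often omit the bidders' names as well as some of the bids. Existing results for unrestricted asymmetric bidders need either some names or every bid. We determine how many anonymous bids are needed. First, the $m$ highest of $n$ independent bids identify every profile of continuous bid distributions if and only if $m>n/2$, except that three bidders require all three bids. Hence anonymous dropout prices identify the asymmetric ascending auction model if and only if there are at least four bidders. Second, with $K\ge2$ bidder types and unknown competition, exactly $K$ bids are needed. This number falls to the order of $\sqrt K$ for analytic distributions. Third, any two order statistics identify a generic profile.

## 1 Introduction

Differences among bidders matter for auction design. They affect revenue, and they determine how an optimal auction should handicap the strong participants. See, e.g., Myerson (1981) and Cantillon (2008). Measuring these differences requires a separate value distribution for each kind of bidder.

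Two approaches deliver these distributions in the independent private value (IPV) model. One uses the transaction price together with the winner's identity (Athey and Haile, 2002). The other dispenses with identities but uses every bid (Lamy, 2012). Many data sets meet neither requirement. Identities are withheld for privacy, and sellers often report only the leading bids. An ascending auction never reveals the highest value, so its record is incomplete even when every dropout price is kept. To our knowledge, it has not been known whether the unrestricted asymmetric model is identified when the bids are both anonymous and incomplete.

This paper answers that question. We show that the $m$ highest bids reveal the moments, up to order $m-1$, of the ratios $F_i(y)/F_i(x)$ across bidders, where $F_i$ is bidder $i$'s bid distribution and $x\le y$. A fixed number of moments cannot by itself recover many bidders. However, the cutoff $x$ varies and appears in the denominator. We measure how much information this variation adds.

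Our first result concerns known competition. The $m$ highest bids identify all profiles of $n$ continuous distributions with common endpoints exactly when they form a strict majority of the bids, with the single exception $(n,m)=(3,2)$. No rank condition, stochastic ordering or differentiability is required. In every other case, identification fails for some smooth profiles arbitrarily close to the symmetric uniform one. It follows that anonymous dropout prices identify the ascending auction model if and only if $n\ge4$.

Our second result allows the number of bidders to be unknown and arbitrarily large. If there are at most $K\ge2$ types, the $K$ highest bids identify the type distributions and the number of bidders of each type, and $K-1$ bids do not. In particular, the two highest bids identify a model with strong and weak bidders. For real-analytic distributions, the required number of bids is between $\sqrt K$ and $\lceil2\sqrt K\rceil$.

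Our third result shows that the difficult profiles are exceptional. Under a generic condition on the true profile alone, any two order statistics identify all $n$ distributions. This covers the second- and third-highest bids of an ascending auction.

### Literature Review

Identification with asymmetric bidders has mostly relied on identities. Athey and Haile (2002) use a theorem of Meilijson (1981) to recover the value distributions from the price and the winner's name. Komarova (2013) gives a different approach to this result. Cho, Luo and Xiao (2024) add a common unobserved component and require the group identities of the high bidders.

The closest work is Lamy (2012), who identifies the asymmetric IPV model from the full vector of anonymous bids. Hlibiciuc and Leahu (2026) also study complete unlabeled samples, mainly pairs, and allow atoms. We reduce the requirement from all $n$ bids to $\lfloor n/2\rfloor+1$ for $n\ne3$, and we show that no further reduction is possible. Other work on limited bid data has different aims. Espín-Sánchez, Hodgson and O'Neill (2025) obtain identification results through exponentiated distributions. Coey, Larsen, Sweeney and Waisman (2017) bound revenue and surplus, and Tang and Wang (2026) design robust mechanisms from anonymous order statistics. Song (2004) allows unknown competition with symmetric bidders.

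Our proofs use several known tools. For conditionally i.i.d. bids, Luo and Xiao (2023) show that the joint density of consecutive order statistics factors when the two are confined to a low and a high segment of the support. They use this to identify auction-level heterogeneity. We use their device of splitting the support at a cutoff, and the resulting matrix factorization, for bids that are not identically distributed. Our smooth counterexamples use real solutions of the Prouhet–Tarry–Escott equations (Borwein and Ingalls, 1994). The counting of moments is related to Vandermeulen and Scott (2019), where a mixture with $K$ components needs groups of $2K-1$ observations. The moving cutoff has no counterpart there. We handle it with a valuation argument.

Section 2 sets out the auction models. Section 3 describes the information in anonymous order statistics. Section 4 states the identification results, and Section 5 concludes. The longer proofs are in the Appendix.

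## 2 Auction Models

There are $n\ge2$ risk-neutral bidders with independent private values and no binding reserve price. Bidder $i$ has value distribution $\Phi_i$ and bids $X_i$, which has distribution $F_i$. The bidders know the distributions, and the composition of bidders is the same in every auction.

A *profile* is the multiset $\{F_1,\dots,F_n\}$, and its *types* are its distinct elements. Since bids are anonymous, identification always means identification of this multiset. We maintain the following assumption for every profile.

**Assumption C** (Continuity). *Each $F_i$ is continuous. There is an interval $I=(\underline x,\overline x)$, possibly unbounded, such that for every $i$, $0<F_i(x)<1$ if and only if $x\in I$.*

The interval $I$ is identified from the distribution of any order statistic.

### 2.1 The Ascending Auction Model

In a button auction, it is weakly dominant to stay until the price reaches one's value. We call the planned dropout price the bid, so that $F_i=\Phi_i$. The observed dropout prices are the $n-1$ lowest bids.

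### 2.2 The First-Price Auction Model

We consider equilibria with strictly increasing, differentiable strategies in which the bids satisfy Assumption C and have positive densities $f_i$. Lebrun (1999) gives primitive conditions. As in Guerre, Perrigne and Vuong (2000) and Campo, Perrigne and Vuong (2003), the first-order condition shows that bidder $i$ bids $x$ when her value is

$$\xi_i(x)=x+\Big(\sum_{j\ne i}\frac{f_j(x)}{F_j(x)}\Big)^{-1}. \tag{1}$$

Thus $\Phi_i=F_i\circ\xi_i^{-1}$.

**Remark.** In both formats, the profile of bid distributions determines the profile of value distributions. We therefore state the results for bids.

## 3 Order Statistics

Write $X_{1:n}\le\dots\le X_{n:n}$ for the ordered bids. Two profiles, each with at least $m$ bidders, are *$m$-equivalent* if their $m$ highest bids have the same joint distribution. Throughout, $k=m-1$.

### 3.1 Separability without Identities

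Suppose that a cutoff $x$ separates the $k$ highest bids from the others. Given who is above the cutoff, the probability of such an outcome is a product. Summing over the unobserved identities gives a symmetric function of the bidders, and taking logarithms makes it additive. For $x,y_1,\dots,y_k\in I$ with every $y_l\ge x$, define

$$G(x)=\prod_{i=1}^nF_i(x),\qquad T(x;y_1,\dots,y_k)=\sum_{i=1}^n\Big[\prod_{l=1}^k\frac{F_i(y_l)}{F_i(x)}-1\Big].$$

**Lemma 1.** *Two profiles are $m$-equivalent if and only if they have the same functions $G$ and $T$.*

The lemma does not require the two profiles to have the same number of bidders.

### 3.2 Relations Between Profiles

Let $k\ge1$. A *relation of order $k$* consists of $N\ge1$ distinct continuous functions $a_i:I\to(0,\infty)$, each tending to one at $\overline x$, and nonzero integers $w_i$, such that

$$\sum_{i=1}^Nw_i\prod_{l=1}^k\frac{a_i(y_l)}{a_i(x)}=0\qquad\text{for all }x,y_1,\dots,y_k\in I\text{ with }y_l\ge x. \tag{2}$$

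Setting every $y_l=x$ shows that $\sum_iw_i=0$. We call $N$ the *size* of the relation and $M=\sum_i\max(w_i,0)$ its *mass*.

Two distinct $m$-equivalent profiles give a relation. To see this, add copies of the constant function $1$ to the smaller profile until the two have equally many elements. This leaves $T$ unchanged, and the constant is not a type of either profile. Let $w_i$ be the difference between the multiplicities of $a_i$ in the two lists, and discard zeros. Lemma 1 then gives (2). If the profiles have $n$ and $\tilde n$ bidders and $K$ and $\tilde K$ types, then

$$M\le\max(n,\tilde n),\qquad N\le K+\tilde K+1. \tag{3}$$

### 3.3 Highest Versus Lowest Bids

Changing the sign of all bids preserves Assumption C and reverses the ranks. Every result on the $m$ highest bids therefore holds for the $m$ lowest bids. This is the relevant case for procurement and for the early dropouts of an ascending auction.

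## 4 Main Results

We first find the exact number of highest bids needed when competition is known. We then allow unknown competition. Last, we consider two arbitrary order statistics and comment on estimation.

### 4.1 Identification with Known Competition

By (3), identification follows if every relation is large. The next lemma is the main step.

**Lemma 2** (Size of a relation). *Every relation of order $k\ge1$ has the following properties.*

*(a) $N\ge2k+4$.*

*(b) $M\ge2k+2$ if $k\ge2$, and $M\ge3$ if $k=1$.*

*(c) If all $a_i$ are real-analytic on $I$, then $N\ge\binom{k+3}{2}$ and $M\ge2k+2$.*

The proof groups the functions that are proportional on a suitable set of cutoffs. There are at least two groups, and (2) can hold in two ways. The terms may cancel within each group. Each group must then match $k$ moments, which takes mass $k+1$. Alternatively, the terms may cancel across groups. The denominators $a_i(x)^k$ must then cancel as functions of $x$, and we show that this requires many groups.

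The next lemma supplies matching examples.

**Lemma 3** (Equivalent profiles). *For each $m\ge1$ and each of the following requirements, there are two distinct $m$-equivalent profiles on $(0,1)$ that satisfy it. The two profiles have the same number of bidders, and their densities are positive and infinitely differentiable on $[0,1]$.*

*(a) The number of bidders is any given $n\ge2m$.*

*(b) The number of bidders is three, provided $m=2$.*

*(c) Each profile has $m+1$ types.*

*(d) Each profile has at most $m^2$ types and all distribution functions are polynomials, provided $m\ge2$.*

*In (a)–(c), the two profiles are also equilibrium bid distributions of first-price auctions with different value profiles.*

In examples (a)–(c), bidders differ in one way at low bids and in another way at high bids. The data reveal each kind of heterogeneity separately. They do not reveal which low-bid behavior goes with which high-bid behavior. The two lemmas together give our first result.

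**Theorem 1.** *Let $n\ge2$ be known and let $1\le m\le n$. The $m$ highest anonymous bids identify every $n$-bidder profile satisfying Assumption C if and only if*

$$m>n/2\quad\text{and}\quad(n,m)\ne(3,2).$$

*The same condition is necessary and sufficient for identification of every value profile in the first-price auction model.*

*Proof.* Suppose the condition holds, so that $m\ge2$. Two distinct $m$-equivalent profiles would give a relation with $M\le n$. If $m\ge3$, Lemma 2(b) gives $n\ge2m$. If $m=2$, it gives $n\ge3$, while the condition requires $n=2$. Both are contradictions. Equation (1) then identifies the values. If the condition fails, Lemma 3(a) or (b) applies. ∎

**Corollary 1.** *The anonymous dropout prices of an ascending auction identify every $n$-bidder value profile satisfying Assumption C if and only if $n\ge4$. In that case the first $\lfloor n/2\rfloor+1$ dropout prices suffice, and fewer do not.*

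*Proof.* Apply Theorem 1 to the lowest bids. With $m=n-1$, its condition holds exactly when $n\ge4$. For such $n$, we have $\lfloor n/2\rfloor+1\le n-1$. ∎

**Remark.** For $m\ge3$, the same proof identifies $n$ as well if it is only known that $m\le n\le2m-1$. By Lemma 2(c), the exception $(n,m)=(3,2)$ disappears among analytic profiles.

### 4.2 Identification with Unknown Competition

Applications often have many bidders but few types. We now bound the number of types and leave the number of bidders unknown, subject only to $n\ge m$. The relevant feature of a relation is then its size.

**Theorem 2.** *Let $K\ge2$, and consider the profiles that satisfy Assumption C and have at most $K$ types.*

*(a) The $m$ highest anonymous bids identify every such profile, including the number of bidders of each type, if and only if $m\ge K$.*

*(b) Among such profiles that are real-analytic on $I$, the $m$ highest bids identify every profile if $m(m+3)>4K$. They fail to do so if $m^2\le K$.*

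*The negative statements hold even if the number of bidders is revealed.*

*Proof.* Both sufficient conditions imply $m\ge2$. By (3), a failure of identification gives a relation with $N\le2K+1$. Lemma 2(a) gives $N\ge2m+2$, which is impossible if $m\ge K$. In the analytic case, Lemma 2(c) gives $N\ge(m+1)(m+2)/2$, which is impossible if $m(m+3)>4K$.

The negative statements follow from Lemma 3(c) and (d). For $m=1$ in part (b), compare $\{x,x^3\}$ with $\{x^2,x^2\}$ on $(0,1)$. ∎

The gap between the two parts has a simple source. Distinct analytic distribution functions cannot be proportional on a segment, so cancellation within groups is unavailable. Since $K\le n$, part (b) also shows that about $2\sqrt n$ bids identify $n$ analytic bidders who may all differ.

### 4.3 Identification from Two Order Statistics

The examples in Lemma 3 rely on exact algebraic dependence among the distributions. We now exclude such dependence in the true profile. Competing profiles need only satisfy Assumption C.

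**Assumption AI** (Algebraic Independence). *There is no nonzero real polynomial $P$ such that $P(F_1(x),\dots,F_n(x))=0$ for all $x$ in a nonempty open subinterval of $I$.*

This assumption is generic. Take $I=(0,1)$ and $F_i^\circ(x)=(e^{\lambda_ix}-1)/(e^{\lambda_i}-1)$, where the $\lambda_i>0$ are linearly independent over the rationals. Distinct monomials in the $e^{\lambda_ix}$ are distinct exponentials, so $F^\circ$ satisfies Assumption AI.

In general, the assumption says that countably many Gram determinants are nonzero. There is one for each degree $d$ and each rational subinterval, formed from the monomials in $F_1,\dots,F_n$ of degree at most $d$. Each determinant is continuous in the uniform norm. Along $(1-t)F+tF^\circ$, it is a polynomial in $t$ that is nonzero at $t=1$. Hence Assumption AI holds for all but countably many $t\in[0,1]$, whatever the initial profile $F$. In particular, it holds on a countable intersection of open dense sets of profiles.

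Fix ranks $r<s$. For $x\le y$, the probability $\Pr(X_{r:n}\le x,\ X_{s:n}>y)$ is a finite sum of products of a function of $x$ and a function of $y$. Under Assumption AI, this kernel has the largest rank that $n$ bidders can produce. Any competing profile must then generate the same spaces of functions. The Appendix shows that only a relabeling of the bidders can do so.

**Theorem 3.** *Let $n\ge2$ and $1\le r<s\le n$ be known. If the true profile satisfies Assumptions C and AI, then the joint distribution of $(X_{r:n},X_{s:n})$ identifies it among all $n$-bidder profiles satisfying Assumption C.*

**Remark.** One order statistic never identifies an asymmetric profile. For i.i.d. bids, the distribution function of $X_{r:n}$ is a continuous, strictly increasing transformation of the parent distribution function, mapping $[0,1]$ onto itself. Inverting this transformation gives a symmetric profile that fits the data.

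### 4.4 Discussion about Estimation

The theorems justify a minimum distance estimator. Fix $n$, and restrict attention to profiles on $[0,1]$ whose densities lie between two given positive constants. This set is compact in the uniform norm, taken up to relabeling. The joint distribution function of the observed order statistics depends continuously on the profile, also in the uniform norm.

Choose the profile that minimizes the uniform distance to the empirical distribution function from independent auctions. By the Glivenko–Cantelli theorem, almost surely every limit point of these minimizers generates the true distribution of the data. The estimator is therefore consistent whenever the true profile is identified. We do not establish convergence rates.

## 5 Conclusion

Anonymous and incomplete bid records can identify asymmetric bidders. A strict majority of the bids is necessary and sufficient for unrestricted profiles, except with three bidders. With $K$ types, $K$ bids are necessary and sufficient regardless of the number of bidders, and generically two bids are enough. Since the arguments use only independence and ordering, they also apply to the first unlabeled failure times in a system of independent components.

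Several questions remain. Our exact thresholds concern the highest or the lowest bids. For interior ranks, such as the leading losing bids of a large ascending auction, we prove only generic identification. We determine the analytic threshold only up to a factor of two. We also hold the composition of bidders fixed and exclude auction-level unobserved heterogeneity.

## Appendix

### A.1 Proof of Lemma 1

Fix $x\in I$ and intervals $B_1,\dots,B_k\subset(x,\overline x)$. Let $q_{il}=\Pr(X_i\in B_l)/F_i(x)$. By independence,

$$\mathbb E\prod_{i=1}^n\Big(1\{X_i\le x\}+\sum_lt_l1\{X_i\in B_l\}\Big)=G(x)\prod_{i=1}^n\Big(1+\sum_lt_lq_{il}\Big). \tag{A.1}$$

Consider a monomial in $t$ of degree $d\le k$. Its coefficient inside the expectation is zero unless exactly $d$ bids exceed $x$, and it is then a function of those bids. It is thus a function of the $m$ highest bids, and this function does not depend on $n$. So the data determine (A.1) up to degree $k$. They therefore determine the constant term $G(x)>0$ and the formal logarithm of (A.1) up to degree $k$.

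For nonempty $S\subset\{1,\dots,k\}$, the coefficient of $\prod_{l\in S}t_l$ in this logarithm is

$$(-1)^{|S|-1}(|S|-1)!\,p_S,\qquad\text{where }p_S=\sum_i\prod_{l\in S}q_{il}.$$

With $B_l=(x,y_l]$, we have $T=\sum_{S\ne\emptyset}p_S$. Hence the data determine $G$ and $T$.

Conversely, suppose $G$ and $T$ are given. Setting some of the $y_l$ equal to $x$ and using inclusion–exclusion recovers every $p_S$ for $B_l=(x,y_l]$. Multilinearity extends this to arbitrary intervals $B_l=(y_l',y_l]$. Exponentiating recovers the coefficient of $t_1\cdots t_k$ in (A.1). If the intervals are disjoint and $B_1>\dots>B_k$, this coefficient is the probability that the $l$th highest bid lies in $B_l$ for each $l\le k$ and the $m$th highest is at most $x$. Ties have probability zero, so these probabilities determine the distribution of the $m$ highest bids. ∎

### A.2 Three Auxiliary Lemmas

We use Newton's identities in the following form. Two multisets of the same cardinality $M$ in a field of characteristic zero coincide if their first $M$ power sums agree.

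**Lemma A.1.** *Let $g_1,\dots,g_p$ be distinct real functions on a set, with $p\ge1$, and let $w_i$ be nonzero integers. Let $j\ge0$. Suppose that $\sum_iw_i\prod_{l=1}^eg_i(y_l)=0$ for all $0\le e<j$ and all $y_1,\dots,y_e$. Then $p\ge j+1$ and $\sum_i\max(w_i,0)\ge j$.*

*Proof.* The case $j=0$ is trivial, so let $j\ge1$. Some finite linear combination of point evaluations takes distinct values $\alpha_i$ on the $g_i$. Then $\sum_iw_i\alpha_i^e=0$ for $0\le e<j$. The Vandermonde determinant gives $p\ge j+1$. The positive and negative weights define disjoint nonempty multisets of the same cardinality whose first $j-1$ power sums agree. That cardinality is therefore at least $j$. ∎

For the next two lemmas, let $\mathbb K$ be a field containing $\mathbb R$. Let $b_1,\dots,b_L\in\mathbb K$ be nonzero, with $L\ge1$, and suppose that $b_\beta/b_\gamma$ is transcendental over $\mathbb R$ whenever $\beta\ne\gamma$. Let $k\ge1$ and $d\ge0$, and let $c_\beta$ be nonzero real numbers such that

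$$\sum_{\beta=1}^Lc_\beta\,\ell_1(b_\beta)\cdots\ell_d(b_\beta)\,b_\beta^{-k}=0\quad\text{for all }\mathbb R\text{-linear }\ell_1,\dots,\ell_d:\mathbb K\to\mathbb R. \tag{A.2}$$

We use Chevalley's extension theorem: a valuation on a field extends to every larger field (Engler and Prestel, 2005, Section 3.1). Applied to the order of vanishing at $t=0$ on $\mathbb R(t)$, it shows the following. For every transcendental $t\in\mathbb K$, there is a valuation $\nu$ on $\mathbb K$ that is zero on $\mathbb R\setminus\{0\}$ and has $\nu(t)>0$. Recall that a finite sum is nonzero if exactly one of its terms has minimal valuation.

**Lemma A.2.** *Under (A.2), $L\ge\binom{d+3}{2}$.*

*Proof.* We use induction on $d$, with $k$ fixed. A single term cannot satisfy (A.2), so $L\ge2$. Choose a valuation $\nu$, zero on the nonzero reals, with $\nu(b_1)\ne\nu(b_2)$. Let $P$ and $Q$ be the sets of indices at which $\nu(b_\beta)$ is largest and smallest, respectively. They are nonempty and disjoint.

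We claim that $|P|\ge d+2$. Otherwise, fix $\beta_0\in P$. There are at most $d$ other indices in $P$, and no two of the $b_\beta$ are proportional over $\mathbb R$. We can therefore choose $\ell_1,\dots,\ell_d$, all nonzero at $b_{\beta_0}$, such that each of the other $b_\beta$ with $\beta\in P$ is annihilated by one of them. The term $\beta_0$ is then the only term of minimal valuation in (A.2). This is a contradiction.

If $d=0$, we obtain $L\ge|P|+|Q|\ge3$. Let $d\ge1$. The elements whose valuation exceeds $\min_\beta\nu(b_\beta)$, together with zero, form a real subspace of $\mathbb K$. This subspace contains $b_\beta$ exactly when $\beta\notin Q$. Choose $\ell_d$ to vanish on the subspace but not at every $b_\beta$. Then (A.2) becomes an identity of the same form with $d-1$ functionals and coefficients $c_\beta\ell_d(b_\beta)$. Its nonzero coefficients are indexed by a nonempty subset of $Q$. By induction,

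$$L\ge|P|+|Q|\ge d+2+\binom{d+2}{2}=\binom{d+3}{2}.\qquad∎$$

**Lemma A.3.** *If (A.2) holds with $d=k\in\{1,2\}$ and the $c_\beta$ are integers, then $\sum_\beta\max(c_\beta,0)\ge2k+2$.*

*Proof.* In characteristic zero, every transcendental element has a nonzero derivative under some $\mathbb R$-derivation of $\mathbb K$. The derivations form a real vector space, which is not a finite union of proper subspaces. So there is a derivation $D$ with $D(b_\beta/b_\gamma)\ne0$ for all $\beta\ne\gamma$. The elements $h_\beta=Db_\beta/b_\beta$ are then distinct.

For a polynomial $R$ in symbols $h,h',h'',\dots$, write

$$\langle R\rangle=\sum_\beta c_\beta R(h_\beta,Dh_\beta,D^2h_\beta,\dots).$$

If $\langle R\rangle=0$, then $\langle R'\rangle=0$. Define $z_0=1$ and $z_{a+1}=z_a'+hz_a$, so that $z_a$ evaluates to $D^ab_\beta/b_\beta$. Explicitly,

$$z_1=h,\qquad z_2=h'+h^2,\qquad z_3=h''+3hh'+h^3,$$
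$$z_4=h'''+4hh''+3h'^2+6h^2h'+h^4.$$

Identity (A.2) says that $\sum_\beta c_\beta b_\beta^{\otimes k}\otimes b_\beta^{-k}=0$, where tensor products are over $\mathbb R$. Apply powers of $D$ to the first $k$ factors and multiply all the factors. This gives $\langle z_a\rangle=0$ for all $a\ge0$. If $k=2$, it also gives $\langle z_az_{a'}\rangle=0$ for all $a,a'\ge0$.

Give $h^{(j)}$ weight $j+1$, and write $\equiv$ for equality up to the derivative of a polynomial. If $\langle\cdot\rangle$ vanishes on all polynomials of weight $e-1$, it vanishes on the derivatives of weight $e$. For $e=1,2,3$, every polynomial of weight $e$ is $\equiv$ a multiple of $h^e$, and $z_e\equiv h^e$. Hence $\langle\cdot\rangle$ vanishes in weights $0,1,2,3$.

Now let $k=2$. Every polynomial of weight four is $\equiv$ a combination of $h^4$ and $h'^2$, and

$$z_2^2\equiv h^4+h'^2,\qquad z_1z_3\equiv h^4-h'^2.$$

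So $\langle\cdot\rangle$ vanishes in weight four. In weight five,

$$z_2z_3\equiv h^5+hh'^2,\qquad z_1z_4\equiv h^5-5hh'^2,$$

so $\langle h^5\rangle=0$.

For both values of $k$, we have shown that $\sum_\beta c_\beta h_\beta^e=0$ for $0\le e\le2k+1$. The $h_\beta$ are distinct, so Newton's identities give the claim. ∎

### A.3 Proof of Lemma 2

**Step 1: Choice of the low and high sets.** Since the weights sum to zero, $N\ge2$. For $i\ne i'$, let

$$\tau_{ii'}=\inf\{x\in I:\ a_i=a_{i'}\text{ on }[x,\overline x)\},$$

with $\inf\emptyset=\overline x$. The functions are distinct, so $\tau_{ii'}>\underline x$. Relabel so that $\tau=\tau_{12}$ is the smallest of these numbers.

The ratio $a_1/a_2$ tends to one as $x\uparrow\tau$, and it is not identically one on $(\underline x,\tau)$. By continuity, it takes uncountably many values there. Choose an uncountable set $E_0\subset(\underline x,\tau)$ on which it is injective.

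For each uncountable $E\subset E_0$, consider the ideal of real polynomials that vanish at $(a_1(x),\dots,a_N(x))$ for all $x\in E$. The polynomial ring is Noetherian, so we can fix $E$ for which this ideal is maximal within this family. Then:

$(*)$ *A polynomial in $a_1,\dots,a_N$ that vanishes on an uncountable subset of $E$ vanishes on all of $E$.*

If a product of two such polynomials vanishes on $E$, one factor vanishes on an uncountable subset, and hence on $E$. So the real algebra of functions on $E$ generated by the $a_i$ is an integral domain. Let $\mathbb K$ be its field of fractions.

An uncountable set of reals has at least two condensation points. We can therefore choose a cutoff $\chi$ such that both

$$E_{\rm low}=E\cap(\underline x,\chi)\quad\text{and}\quad E_{\rm high}=E\cap(\chi,\overline x)$$

are uncountable. Note that $\chi<\tau$.

**Step 2: Groups.** Put two indices in the same group if their functions are proportional on $E$. Let $L$ be the number of groups. Since $a_1/a_2$ is injective on $E$, we have $L\ge2$. Choose a representative $b_\beta$ from each group $\beta$, and write $a_i=s_ib_\beta$ on $E$ for $i\in\beta$, where $s_i>0$.

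For $\beta\ne\gamma$, the ratio $b_\beta/b_\gamma$ is transcendental over $\mathbb R$. Otherwise it would take finitely many values on $E$. It would then be constant on an uncountable subset, and by $(*)$ constant on $E$.

Define $g_i=a_i/s_i$ on $[\chi,\overline x)$. These functions are distinct. Indeed, if $g_i=g_{i'}$ with $i\ne i'$, the limits at $\overline x$ give $s_i=s_{i'}$. Then $a_i=a_{i'}$ on $[\chi,\overline x)$, contrary to $\chi<\tau\le\tau_{ii'}$. For $x\in E_{\rm low}$ and $y_l\ge\chi$, equation (2) reads

$$\sum_\beta b_\beta(x)^{-k}\sum_{i\in\beta}w_i\prod_{l=1}^kg_i(y_l)=0. \tag{A.3}$$

**Step 3: The first nonzero moment.** Let $j$ be the smallest $e\in\{0,\dots,k\}$ such that

$$\sum_{i\in\beta}w_i\prod_{l=1}^eg_i(y_l)\ne0$$

for some group $\beta$ and some $y_1,\dots,y_e\in[\chi,\overline x)$. Set $j=k+1$ if there is no such $e$. Applying Lemma A.1 to each group gives

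$$N\ge(j+1)L,\qquad M\ge jL. \tag{A.4}$$

Suppose that $j\le k$, and put $d=k-j$. Fix $y_1,\dots,y_j$ so that the numbers $c_\beta=\sum_{i\in\beta}w_i\prod_{l\le j}g_i(y_l)$ are not all zero. Take the other $d$ arguments in (A.3) to be points $u_1,\dots,u_d\in E_{\rm high}$. At these points $g_i=b_\beta$ for $i\in\beta$, so

$$\sum_\beta c_\beta\,b_\beta(u_1)\cdots b_\beta(u_d)\,b_\beta(x)^{-k}=0\qquad\text{for all }x\in E_{\rm low}.$$

Clearing denominators and using $(*)$ shows that this is an identity in $\mathbb K$. Again by $(*)$, no nonzero real combination of the $b_\beta$ vanishes on $E_{\rm high}$. The evaluations at points of $E_{\rm high}$ therefore span the dual of the real span of the $b_\beta$. Hence (A.2) holds for the groups with $c_\beta\ne0$. Lemma A.2 gives

$$L\ge\binom{d+3}{2}. \tag{A.5}$$

**Step 4: Counting.** We distinguish four cases. In the last two, we use $\binom{d+3}{2}\ge2d+4$ for $d\ge1$.

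1. If $j=k+1$, then (A.4) and $L\ge2$ give $N\ge2k+4$ and $M\ge2k+2$.

2. If $j=k$, then $L\ge3$. Thus $N\ge3k+3\ge2k+4$ and $M\ge3k$. The latter bound is at least $2k+2$ when $k\ge2$, and it equals three when $k=1$.

3. If $1\le j<k$, then $L\ge2d+4$. Thus $N\ge(j+1)(2d+4)\ge2k+4$ and $M\ge j(2d+4)\ge2k+2$.

4. If $j=0$, then $N\ge\binom{k+3}{2}\ge2k+4$. For $k\ge3$, we have $2M\ge N\ge\binom{k+3}{2}\ge4k+3$, so $M\ge2k+2$. For $k\le2$, the numbers $c_\beta=\sum_{i\in\beta}w_i$ are integers, and Lemma A.3 gives $M\ge\sum_\beta\max(c_\beta,0)\ge2k+2$.

This proves (a) and (b).

For (c), analytic functions that are proportional on an uncountable set are proportional on $I$. Their limits at $\overline x$ then force them to be equal. Every group is therefore a singleton, so $j=0$ and the fourth case applies. ∎

### A.4 Proof of Lemma 3

Choose nonzero infinitely differentiable functions $\psi_0$ and $\psi_1$ with compact supports in $(0,\tfrac12)$ and $(\tfrac12,1)$, respectively. For a pair of real numbers $(\beta,\alpha)$, define

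$$F_{\beta,\alpha}(x)=x\,\frac{1+\varepsilon\alpha\psi_1(x)}{1+\varepsilon\beta\psi_0(x)}.$$

For any finite list of pairs and small $\varepsilon>0$, these are distribution functions on $[0,1]$ with smooth positive densities. Distinct pairs give distinct functions.

In examples (a)–(c), the two profiles have the same multiset of $\beta$'s and the same multiset of $\alpha$'s. They therefore have the same $G$. They also have the same $T$ for $x\ge\tfrac12$, where the ratios depend only on $\alpha$. By Lemma 1, it remains to compare $T$ for $x<\tfrac12$. For such $x$ and fixed $\beta$,

$$\prod_{l=1}^k\frac{F_{\beta,\alpha}(y_l)}{F_{\beta,\alpha}(x)}\quad\text{is a polynomial in }\alpha\text{ of degree at most }k.$$

Consequently, suppose $A$ and $A'$ are disjoint nonempty multisets of reals whose power sums of orders $0,\dots,m-1$ agree. Then the profiles

$$\{F_{0,\alpha}\}_{\alpha\in A}\cup\{F_{1,\alpha}\}_{\alpha\in A'}\qquad\text{and}\qquad\{F_{0,\alpha}\}_{\alpha\in A'}\cup\{F_{1,\alpha}\}_{\alpha\in A} \tag{A.6}$$

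are distinct and $m$-equivalent.

**Part (a).** Let $A$ and $A'$ be the roots of $\prod_{j=1}^m(\alpha-j)=\delta$ and $\prod_{j=1}^m(\alpha-j)=-\delta$, respectively. For small $\delta>0$, each equation has $m$ real roots, and the two sets are disjoint. The two polynomials differ only in the constant term, so the required power sums agree. Thus (A.6) gives an example with $2m$ bidders. Adding $n-2m$ uniform bidders to both profiles preserves the equality of $G$ and $T$.

**Part (b).** Here $k=1$. Use the two lists of pairs

$$\{(0,1),(1,0),(2,2)\}\qquad\text{and}\qquad\{(0,0),(1,2),(2,1)\}.$$

For $x\le y<\tfrac12$, the ratio $F_{\beta,\alpha}(y)/F_{\beta,\alpha}(x)$ depends only on $\beta$. For $x<\tfrac12\le y$, it equals

$$\frac yx\,\big(1+\varepsilon\beta\psi_0(x)\big)\big(1+\varepsilon\alpha\psi_1(y)\big).$$

Both lists have $\sum\beta=\sum\alpha=3$ and $\sum\beta\alpha=4$. They therefore have the same $T$.

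**Part (c).** For $\alpha=0,\dots,m$, put $\binom m\alpha$ copies of $\alpha$ in $A$ if $\alpha$ is even, and in $A'$ if it is odd. The $m$th finite difference annihilates polynomials of degree below $m$, so the required power sums agree. Each profile in (A.6) has $m+1$ types.

**Part (d).** For integers $1\le p,q\le2m$, let

$$H_{pq}(x)=\frac{x(x+p)(x+q)}{(1+p)(1+q)},\qquad\omega_p=(-1)^p\binom{2m-1}{p-1},\qquad w_{pq}=\omega_p\omega_q(p-q)^{2k}.$$

Each $H_{pq}$ is a distribution function with positive density on $[0,1]$. The weights $\omega_p$ annihilate every polynomial in $p$ of degree at most $2k=2m-2$.

For $p<q$, put $|w_{pq}|$ copies of $H_{pq}$ in the first profile if $w_{pq}>0$, and in the second if $w_{pq}<0$. The profiles have $m(m-1)$ and $m^2$ types, respectively. Since $w_{pp}=0$ and $\sum_qw_{pq}=0$ for every $p$, they have the same number of bidders and the same $G$.

Let $R(p)=\prod_{l=1}^k(y_l+p)$. Expanding $(p-q)^{2k}=\big((x+p)-(x+q)\big)^{2k}$ gives

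$$\sum_{p,q}\frac{w_{pq}R(p)R(q)}{(x+p)^k(x+q)^k}=\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}\Big[\sum_p\omega_pR(p)(x+p)^{j-k}\Big]\Big[\sum_q\omega_qR(q)(x+q)^{k-j}\Big].$$

In each product, one of the exponents $j-k$ and $k-j$ lies between $0$ and $k$. The corresponding bracket applies $\omega$ to a polynomial of degree at most $2k$, so it vanishes. The left side, multiplied by $\tfrac12\prod_l(y_l/x)$, is the difference between the two functions $T$. The profiles are thus $m$-equivalent.

**First-price equilibria in (a)–(c).** Define $\xi_i$ by (1). It equals $nx/(n-1)$ near both endpoints, and it converges to this function in $C^1[0,1]$ as $\varepsilon\to0$. For small $\varepsilon$, it therefore has a positive derivative. Set $\Phi_i=F_i\circ\xi_i^{-1}$ on $[0,n/(n-1)]$.

Suppose each rival $j$ uses the strategy $\xi_j^{-1}$, and let $W_i=\prod_{j\ne i}F_j$. The derivative of bidder $i$'s payoff $(v-x)W_i(x)$ is $W_i'(x)(v-\xi_i(x))$. It changes sign from positive to negative at $\xi_i^{-1}(v)$, and bids outside $[0,1]$ bring no gain. The strategies thus form an equilibrium.

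Finally, the bid distributions solve

$$\sum_{j\ne i}\frac{F_j'(x)}{F_j(x)}=\frac1{\Phi_i^{-1}(F_i(x))-x},\qquad F_i(1)=1,\qquad i=1,\dots,n.$$

For $n\ge2$, this system can be solved for the derivatives. The resulting right side is locally Lipschitz along the solution on $(0,1]$, so the solution is unique. Equal value profiles would therefore give equal bid profiles. Hence the two value profiles differ. ∎

### A.5 Proof of Theorem 3

Theorem 1 covers $n=2$, so let $n\ge3$. Changing the sign of the bids preserves Assumptions C and AI and turns the ranks $(1,2)$ into $(n-1,n)$. We may thus assume that $s\ge3$. Let $\tilde F$ be a profile that gives the same distribution of $(X_{r:n},X_{s:n})$ as $F$.

**Step 1: Factorization.** Let $\mathcal S$ be the family of subsets of $\{1,\dots,n\}$ with $r\le|S|\le s-1$. Define vectors $u(x)$ and $v(y)$, indexed by $\mathcal S$, by

$$u_S(x)=\prod_{i\in S}F_i(x),\qquad v_S(y)=\prod_{i\notin S}\big(1-F_i(y)\big).$$

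For integers $A\ge0$ and $a\ge1$, the inclusion–exclusion formula is

$$1\{A\ge a\}=\sum_{j\ge a}\gamma_a(j)\binom Aj,\qquad\gamma_a(j)=(-1)^{j-a}\binom{j-1}{a-1}.$$

Apply it to the number of bids at most $x$, with $a=r$, and to the number of bids above $y$, with $a=n-s+1$. For $x\le y$, no bid is counted in both numbers. Multiplying and taking expectations gives

$$\Pr(X_{r:n}\le x,\ X_{s:n}>y)=u(x)^\top\Gamma\,v(y),$$

where

$$\Gamma_{SS'}=\gamma_r(|S|)\,\gamma_{n-s+1}(n-|S'|)\,1\{S\subset S'\}.$$

The matrix $\Gamma$ is triangular with respect to inclusion and has a nonzero diagonal, so it is invertible. The same formula holds for $\tilde F$, with vectors $\tilde u$ and $\tilde v$.

Fix a cutoff $\chi\in I$. By Assumption AI, the coordinates of $u$ are linearly independent on every subinterval, and so are those of $v$. Choose $|\mathcal S|$ points below $\chi$ at which the values of $u$ form the columns of an invertible matrix $\mathbf U$. Choose $|\mathcal S|$ points above $\chi$ that give an invertible matrix $\mathbf V$ from $v$ in the same way. Then

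$$\mathbf U^\top\Gamma\mathbf V=\tilde{\mathbf U}^\top\Gamma\tilde{\mathbf V},$$

so $\tilde{\mathbf U}$ and $\tilde{\mathbf V}$ are invertible too.

For $x\le\chi$, the identity $\tilde u(x)^\top\Gamma\tilde{\mathbf V}=u(x)^\top\Gamma\mathbf V$ shows that $\tilde u(x)=\mathbf A_\chi u(x)$ for an invertible matrix $\mathbf A_\chi$. Linear independence on subintervals implies that $\mathbf A_\chi$ does not depend on $\chi$. The same argument applies to $\tilde v$. Hence, on all of $I$,

$$\prod_{i\in S}\tilde F_i=U_S(F),\qquad\prod_{i\notin S}(1-\tilde F_i)=V_S(F)\qquad(S\in\mathcal S). \tag{A.7}$$

Here $U_S$ and $V_S$ are polynomials in $z_1,\dots,z_n$ of degree at most one in each variable. The $U_S$ are linearly independent, and so are the $V_S$.

**Step 2: The competing profile is a rational function of $F$.** Fix $j$ and $i\ne j$. Choose $S\in\mathcal S$ with $i\in S$ and $j\notin S$, and let $S'$ be obtained by replacing $i$ with $j$. Put $\rho=U_S/U_{S'}$ and $\sigma=V_{S'}/V_S$. By (A.7),

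$$\tilde F_i=\rho(F)\tilde F_j,\qquad1-\tilde F_i=\sigma(F)(1-\tilde F_j).$$

It follows that $(\rho-\sigma)(F)\,\tilde F_j=1-\sigma(F)$. Linear independence of the $V_S$ gives $\sigma\ne1$, and Assumption AI then gives $\rho\ne\sigma$. Thus $\tilde F_j=\varphi_j(F)$ on a dense open subset of $I$, where $\varphi_j=(1-\sigma)/(\rho-\sigma)$.

By Assumption AI, (A.7) becomes a system of identities between rational functions:

$$\prod_{i\in S}\varphi_i=U_S,\qquad\prod_{i\notin S}(1-\varphi_i)=V_S. \tag{A.8}$$

**Step 3: Each variable enters at most one $\varphi_i$.** Put $q=s-1$, so that $2\le q\le n-1$. Fix a variable $z_j$. Let $d_i$ be the degree of $\varphi_i$ in $z_j$, that is, the degree of its numerator minus that of its denominator. By (A.8), any $q$ of the integers $d_i$ sum to zero or one.

Exchanging one index shows that any two $d_i$ differ by at most one. If some $d_i$ were negative, none would be positive, and some sum would be negative. So all $d_i\ge0$. Since $q\ge2$, at most one of them is positive. The set $Z=\{i:d_i=0\}$ therefore has at least $n-1$ elements.

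We show that $\varphi_i$ does not involve $z_j$ for $i\in Z$. If $q=n-1$, the second identity in (A.8) shows that $\varphi_i$ is a polynomial, and the claim follows.

If $q\le n-2$, then $|Z|\ge q+1$. For every $q$-element set $S\subset Z$, the polynomial $U_S$ has degree zero in $z_j$, so it does not involve $z_j$. Taking ratios shows the same for $\varphi_i/\varphi_{i'}$ with $i,i'\in Z$. For such a set $S$ containing $i$, we have

$$\varphi_i^q=U_S\prod_{i'\in S}\frac{\varphi_i}{\varphi_{i'}}.$$

Hence $\varphi_i^q$, and therefore $\varphi_i$, does not involve $z_j$.

**Step 4: Relabeling.** No $\varphi_i$ is constant, because $\tilde F_i$ is continuous and nonconstant on $I$. By Step 3, there is a permutation $\pi$ such that $\varphi_i$ depends only on $z_{\pi(i)}$. The products in (A.8) have degree at most one in each variable, so each $\varphi_i$ is affine. By continuity, $\tilde F_i=\varphi_i(F_{\pi(i)})$ on all of $I$. The limits at $\underline x$ and $\overline x$ give $\varphi_i(0)=0$ and $\varphi_i(1)=1$. Hence $\tilde F_i=F_{\pi(i)}$ for every $i$. ∎

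## References

Athey, S., and P. A. Haile (2002): "Identification of Standard Auction Models," *Econometrica*, 70, 2107–2140.

Borwein, P., and C. Ingalls (1994): "The Prouhet–Tarry–Escott Problem Revisited," *L'Enseignement Mathématique*, 40, 3–27.

Campo, S., I. Perrigne, and Q. Vuong (2003): "Asymmetry in First-Price Auctions with Affiliated Private Values," *Journal of Applied Econometrics*, 18, 179–207.

Cantillon, E. (2008): "The Effect of Bidders' Asymmetries on Expected Revenue in Auctions," *Games and Economic Behavior*, 62, 1–25.

Cho, J., Y. Luo, and R. Xiao (2024): "Deconvolution from Two Order Statistics," *Quantitative Economics*, 15.

Coey, D., B. Larsen, K. Sweeney, and C. Waisman (2017): "Ascending Auctions with Bidder Asymmetries," *Quantitative Economics*, 8, 181–200.

Engler, A. J., and A. Prestel (2005): *Valued Fields*, Springer.

Espín-Sánchez, J.-A., C. Hodgson, and K. O'Neill (2025): "Order Statistics as Finite Mixtures," Cowles Foundation Discussion Paper 2455.

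Guerre, E., I. Perrigne, and Q. Vuong (2000): "Optimal Nonparametric Estimation of First-Price Auctions," *Econometrica*, 68, 525–574.

Hlibiciuc, A., and A. Leahu (2026): "Latent Bivariate Laws from Pairwise Min–Max: Identification and Reconstruction," arXiv:2612.15757.

Komarova, T. (2013): "A New Approach to Identifying Generalized Competing Risks Models with Application to Second-Price Auctions," *Quantitative Economics*, 4, 269–328.

Lamy, L. (2012): "The Econometrics of Auctions with Asymmetric Anonymous Bidders," *Journal of Econometrics*, 167, 113–132.

Lebrun, B. (1999): "First Price Auctions in the Asymmetric N Bidder Case," *International Economic Review*, 40, 125–142.

Luo, Y., and R. Xiao (2023): "Identification of Auction Models Using Order Statistics," *Journal of Econometrics*, 236; arXiv:2205.12917.

Meilijson, I. (1981): "Estimation of the Lifetime Distribution of the Parts from the Autopsy Statistics of the Machine," *Journal of Applied Probability*, 18, 829–838.

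Myerson, R. B. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.

Song, U. (2004): "Nonparametric Estimation of an eBay Auction Model with an Unknown Number of Bidders," working paper.

Tang, Z. G., and S. Wang (2026): "Robust Mechanism Design with Anonymous Information," arXiv:2602.20429.

Vandermeulen, R. A., and C. D. Scott (2019): "An Operator Theoretic Approach to Nonparametric Mixture Models," *Annals of Statistics*, 47, 2704–2733.
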